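\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Exact Rates and Limit Laws for Estimating Dynamic Games\\ with Many Simulated Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The estimator of Bajari, Benkard and Levin (2007) fits a dynamic game to a sample of size $N$ by minimizing the squared violations of $M$ randomly drawn equilibrium inequalities, each evaluated from $S$ simulations. Its accepted normal approximation requires a nonsingular Hessian. We show that the Hessian is zero whenever optimal actions are unique. For $k$-dimensional perturbations of the estimated policy, we then obtain the rate of convergence for all growth rates of $M$ and $S$, together with three distinct limit laws. Unless an explicit bias coefficient vanishes, the rate is exact, and the estimator is $\sqrt N$-consistent if and only if $S\gtrsim N$ and $M\gtrsim N\min(S,N^2)^{(k-2)/4}$. With exact value functions it needs $N^{k/2}$ inequalities, its limit can be non-normal, and the bootstrap can fail. A fixed number of paired deviations, combined linearly, gives a normal limit that is at least as precise, using $N^{1+\varepsilon}$ simulations.
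\end{abstract}

\section{Introduction}
\label{sec:intro}

Dynamic games are the standard tool for measuring entry costs, investment costs and other determinants of industry evolution. Solving the game at every trial parameter value is seldom feasible, so applied work relies on two-step methods in the tradition of \citet{HM}. One of the most widely used is due to \citet{BBL}, henceforth BBL. It estimates the players' policies from a sample of size $N$, draws $M$ alternative policies at random, and values each of them with $S$ forward simulations. The payoff parameter is then chosen to minimize the sum of squared gains from profitable deviations. \citet{Ryan} and \citet{FRR} are leading applications, and \citet{ACR} survey many others.

Every user of the method must decide which deviations to draw, how many to draw, and how accurately to simulate them. The only distribution theory we know of for the estimator is Proposition~2 of BBL. It gives $\sqrt N$-asymptotic normality when $M,S\to\infty$ and $N/S^2\to0$, provided that the criterion has a nonsingular limiting Hessian. In particular, it allows $M$ to grow arbitrarily slowly.

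This paper shows that the proviso fails and determines how the estimator actually behaves. If optimal actions are unique, a deviation that changes behaviour is strictly costly. No informative inequality binds at the truth, and the limiting Hessian is zero, whatever the distribution of the deviations. All the information comes from the few sampled policies that happen to be nearly optimal.

Our main result is the exact rate of convergence when the alternatives are $k$-dimensional perturbations of the estimated policy. The rate is
\begin{equation}\label{eq:rate}
r_N:=\frac1{\sqrt N}+\frac1{\sqrt S}+\frac{\rho_N^{\,1-k/2}}{\sqrt M},
\qquad
\rho_N:=\max\{N^{-1/2},\,S^{-1/4},\,M^{-1/k}\},
\end{equation}
where $\rho_N$ is the size of the perturbations that matter. The second term is a simulation bias. It is of order $S^{-1/2}$, whereas smooth simulation estimators have a bias of order $S^{-1}$ \citep{Lee}. The third term is a curse of dimensionality, and for $k>2$ more accurate simulation makes it worse. The limit law depends on which term attains the maximum in $\rho_N$. It is a normal law with an explicit bias, a possibly nonlinear function of a normal vector, or a random polytope.

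Two further results concern practice. First, when $M$ and $S$ are both very large, the bootstrap is consistent if and only if an explicit map is linear, and a simple form of overidentification rules this out. Second, the choice of deviations has a simple solution. Differencing the inequalities for a fixed number of small, opposite deviations gives a normal limit that is at least as precise as the $\sqrt N$ limits we find for the BBL estimator. It takes $N^{1+\varepsilon}$ simulations, against at least $N^{(k+6)/4}$ for the BBL criterion.

Several papers have noted other difficulties with the method. BBL themselves report small-sample bias in their experiments (p.~1362). \citet{Srisuma} shows that a restricted class of deviations can destroy identification, whereas we assume that the class identifies the parameter. \citet{KLR} show that simulation error can affect level sets of moment-inequality criteria in an irregular way. A separate line of work treats the inequalities as partially identifying \citep{CHT,CCK,Semenova}. It takes the deviations as given and does not describe the point estimator.

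The proofs draw on known techniques. Localizing at the point where a continuum of inequalities touches zero follows \citet{Armstrong}, who obtains dimension-dependent rates for tests of conditional moment inequalities. Poisson limits for estimators defined by random linear constraints appear in \citet{Knight}. The bootstrap argument is in the spirit of \citet{Dumbgen} and \citet{FS}. Estimating dynamic models from equalities is well established \citep{HMSS,PSD,AM}, and our last result adds only that the simulated inequalities of BBL are enough to do it.

\paragraph{Structure of the paper.} Section~\ref{sec:setup} defines the estimators, and Section~\ref{sec:examples} describes two examples. Section~\ref{sec:results} states the assumptions and results. Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\section{Setup}
\label{sec:setup}

\subsection{Framework}

The payoff parameter $\theta_0$ is an interior point of a compact convex set $\Theta\subset\R^d$. A finite-dimensional first-stage parameter $\alpha$ describes the policies and the state transitions. Its true value is $\alpha_0$ and its estimate is $\hat\alpha$.

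An index $x$ specifies a player, an initial state and an alternative policy. The \emph{slack} $g(x;\theta,\alpha)$ is the player's expected discounted payoff when everyone follows $\alpha$, minus the payoff when that player alone switches to the alternative. Flow payoffs are affine in $\theta$, so we can write
\begin{equation}\label{eq:slack}
g(x;\theta,\alpha)=a(x,\alpha)+b(x,\alpha)'(\theta-\theta_0).
\end{equation}
Equilibrium means that $a(x,\alpha_0)\ge0$ for all $x$. One \emph{simulation} generates a path under each of the two policy profiles. It produces a random vector $Y\in\R^{1+d}$ whose law depends on $(x,\alpha)$ and whose mean is $(a,b)(x,\alpha)$. The centring at $\theta_0$ in \eqref{eq:slack} is only notation, and no procedure uses it.

Except in Theorem~\ref{thm:hessian}, the alternatives are perturbations of the estimated policy. We then write $x=(j,\delta)$. The \emph{cell} $j\in\{1,\dots,J\}$ fixes the player, the initial state and the type of perturbation, and $\delta\in\R^k$ is the perturbation itself, with $\delta=0$ meaning no deviation. We write $g_j(\delta;\theta,\alpha)$, $a_j(\delta,\alpha)$ and $b_j(\delta,\alpha)$ accordingly.

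Throughout, $|\cdot|$ is the Euclidean norm, $y_+:=\max(y,0)$, $y_-:=\max(-y,0)$, and $e_1,e_2,\dots$ are the coordinate vectors. The variable $\xi$ is standard normal, and ``smooth'' means infinitely differentiable. The symbols $\gtrsim$ and $\asymp$ denote inequality and equality up to constants that do not depend on $N$.

\subsection{Estimators}

\begin{definition}[BBL estimator]\label{def:bbl}
Draw $X_1,\dots,X_M$ from a fixed law $H$, independently of each other and of the data. Given these and $\hat\alpha$, and independently across $l$, let $(\hat a_l,\hat b_l)$ be the average of $S$ independent simulations at $(X_l,\hat\alpha)$. Set
\begin{equation*}
\hat Q(\theta):=\frac1M\sum_{l=1}^M\big(\hat a_l+\hat b_l'(\theta-\theta_0)\big)_-^2,
\qquad
\hat\Theta:=\operatorname*{arg\,min}_{\theta\in\Theta}\hat Q(\theta).
\end{equation*}
A BBL estimator is any measurable $\hat\theta\in\hat\Theta$. The estimation error is $\mathcal E_N:=\max_{\theta\in\hat\Theta}|\theta-\theta_0|$.
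\end{definition}

Independent simulation across inequalities is the scheme that BBL analyse. We let $M=M_N\to\infty$ and $S=S_N\to\infty$ at arbitrary rates. The value $S=\infty$ is allowed and means that slacks are computed exactly.

The second estimator uses the same simulations with a deterministic set of deviations.

\begin{algorithm}[Paired deviations]\label{alg:paired}
Inputs: an integer $n\ge1$, a finite $S$, and a positive semidefinite $kJ\times kJ$ matrix $\hat W$.
\begin{enumerate}
\item \emph{Step size and weights.} Put $\epsilon:=S^{-1/(4n+2)}$. Let $\varpi_1,\dots,\varpi_n$ solve the Vandermonde system $2\sum_{i=1}^n\varpi_i\,i^{2m-1}=\one\{m=1\}$, $m=1,\dots,n$.
\item \emph{Differences.} Let $\hat g_j(\delta;\theta)$ be the slack at $\hat\alpha$ estimated from $S$ simulations. Let $\hat m(\theta)\in\R^{kJ}$ have entries
\[
\hat m_{jr}(\theta):=\frac1\epsilon\sum_{i=1}^n\varpi_i\big\{\hat g_j(i\epsilon e_r;\theta)-\hat g_j(-i\epsilon e_r;\theta)\big\},\qquad j\le J,\ r\le k.
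\]
\item \emph{Estimate.} Let $\tilde\theta$ minimize the quadratic function $\hat m(\theta)'\hat W\hat m(\theta)$.
\end{enumerate}
\end{algorithm}

\section{Examples}
\label{sec:examples}

\subsection{Dynamic discrete games}
\label{sec:game}

There are finitely many players, states and actions, and the discount factor is $\beta\in(0,1)$. The flow payoff of player $i$ is a function of the state and the action profile that is affine in $\theta$, plus a private shock $\varepsilon_i(y)$ attached to the chosen action $y$. The shocks are independent standard Gumbel variables. In a Markov perfect equilibrium, player $i$ in state $\omega$ maximizes $\alpha_i(\omega,y)+\varepsilon_i(y)$ for some cutoffs $\alpha_i$, normalized by $\alpha_i(\omega,0)=0$. The vector $\alpha$ collects the cutoffs and any parameters on which the transition probabilities depend smoothly. We suppose that the equilibrium state process is irreducible.

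A cell $j$ consists of a player $i$, an initial state and an injective matrix $E_j$ with $k$ columns. The deviation replaces $\alpha_i$ by $\alpha_i+E_j\delta$. If every cutoff is perturbed separately, $k$ is at least the number of states. The two paths of a simulation are independent.

\subsection{A model in closed form}
\label{sec:toy}

The following special case is deliberately simple, so that every limit can be computed. There is one agent. Each period a state is drawn uniformly from $\{1,\dots,J\}$, independently of the past. Action $1$ pays $\theta+\varepsilon(1)$ and action $0$ pays $\varepsilon(0)$. The optimal cutoff is $\theta_0$ in every state, and action $1$ has probability $p:=F(\theta_0)$, where $F$ is the logistic distribution function.

The first stage is the vector of empirical log-odds by state, computed from $N$ periods. Cell $j$ starts in state $j$ and shifts the cutoff of that state only, so $k=1$. Under $H$, the cell is uniform and $\delta$ is an independent centred normal variable.

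\section{Formal results}
\label{sec:results}

\subsection{The Hessian is zero}

The normality result of BBL assumes that, for $\theta$ near $\theta_0$,
\begin{equation}\label{eq:bblhess}
\nabla\hat Q(\theta)=\nabla\hat Q(\theta_0)+\{\mathcal H+o_P(1)\}(\theta-\theta_0)
\end{equation}
with a fixed matrix $\mathcal H$ of full rank. The first theorem allows any class of deviations and any law $H$.

\begin{theorem}[Degeneracy]\label{thm:hessian}
Suppose that $\hat\alpha\to_p\alpha_0$ and that $\E|Y|^3$ is bounded over all $x$ and all $\alpha$ near $\alpha_0$. Suppose also that, for $H$-almost every $x$, the map $(a,b)(x,\cdot)$ is continuous at $\alpha_0$ and
\begin{equation}\label{eq:noties}
a(x,\alpha_0)>0\quad\text{or}\quad b(x,\alpha_0)=0.
\end{equation}
Then, for every $\epsilon_N\downarrow0$,
\[
\sup_{0<|\theta-\theta_0|\le\epsilon_N}\frac{|\nabla\hat Q(\theta)-\nabla\hat Q(\theta_0)|}{|\theta-\theta_0|}\to_p0 .
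\]
Hence \eqref{eq:bblhess} can hold only with $\mathcal H=0$.
\end{theorem}

Condition \eqref{eq:noties} holds whenever the optimal action is almost surely unique, as in any discrete game with absolutely continuous shocks. To see this, telescope the Bellman equation along the deviating path. This writes $a(x,\alpha_0)$ as the expected discounted sum of one-period losses relative to the optimal action \citep[the identity of][]{KL}. If that sum is zero, the deviator almost surely takes the equilibrium action in every period. The two paths then have the same law, so the slack is zero for every $\theta$.

\subsection{Conditions}

Assumption~\ref{ass:first} is the usual condition on a parametric first stage. Assumption~\ref{ass:dev} says that the equilibrium policy is a strict and regular maximum within the class of deviations. Assumption~\ref{ass:sim} describes the simulator, and Assumption~\ref{ass:id} gives local identification.

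\begin{assumption}[First Stage]\label{ass:first}
$Z_N:=\sqrt N(\hat\alpha-\alpha_0)\Rightarrow Z\sim N(0,\Sigma)$, with $\Sigma$ nonsingular.
\end{assumption}

\begin{assumption}[Deviations]\label{ass:dev}
For each $j$: (1) $H$ has a bounded density $h_j(\delta)$ on cell $j$, which is smooth near zero and has $h_j(0)>0$. (2) For an open ball $\mathcal A$ around $\alpha_0$, the map $(a_j,b_j)$ is smooth on $\R^k\times\mathcal A$, is bounded together with its first and second derivatives, and vanishes at $\delta=0$. (3) For some $c>0$, $a_j(\delta,\alpha_0)\ge c(|\delta|\wedge1)^2$ whenever $h_j(\delta)>0$.
\end{assumption}

\begin{assumption}[Simulation]\label{ass:sim}
Each moment of $|Y|$ is bounded over all $x$ and $\alpha\in\mathcal A$. In each cell, the covariance matrix of $Y$ is smooth in $(\delta,\alpha)$ near $(0,\alpha_0)$, and the first coordinate of $Y$ has positive variance at that point.
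\end{assumption}

Define the following derivatives at $(\delta,\theta,\alpha)=(0,\theta_0,\alpha_0)$:
\[
A_j:=\partial^2_{\delta\delta'}g_j,\qquad G_j:=\partial^2_{\delta\theta'}g_j,\qquad \Lambda_j:=\partial^2_{\delta\alpha'}g_j .
\]
By Assumption~\ref{ass:dev}, $\partial_\delta g_j=0$ at that point and $A_j$ is positive definite. Let $G$ and $\Lambda$ stack the $G_j$ and the $\Lambda_j$ vertically.

\begin{assumption}[Identification]\label{ass:id}
$G$ has rank $d$, and its columns lie in the column space of $\Lambda$.
\end{assumption}

The second part is automatic if the equilibrium belongs to a differentiable family $\alpha(\theta)$. Differentiating the first-order condition $\partial_\delta g_j(0;\theta,\alpha(\theta))=0$ then gives $G=-\Lambda\dot\alpha$, where $\dot\alpha$ is the Jacobian at $\theta_0$.

\subsection{Limit laws and rate of convergence}

For $\theta$ near $\theta_0$, let $\delta_j(\theta)$ be the unique critical point of $g_j(\cdot\,;\theta,\alpha_0)$ near zero. It is the best local deviation under $\theta$. Let $s_j(\theta)$ be the standard deviation of one simulated slack at $(\delta_j(\theta),\theta,\alpha_0)$, and let
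\[
w_j(\theta):=h_j(\delta_j(\theta))\,\big\{\det\partial^2_{\delta\delta'}g_j(\delta_j(\theta);\theta,\alpha_0)\big\}^{-1/2}.
\]
We omit the argument at $\theta_0$. Put $q:=2+k/2$, $c_k:=(2\pi)^{k/2}/\Gamma(q)$ and $\mu_m:=\E\xi_+^m$.

Three objects describe the limits. The first is the random set
\[
\mathcal P:=\big\{u\in\R^d:\ \tfrac12t'A_jt+t'G_ju\ge0\ \text{ for all }(j,t)\in\Pi\big\},
\]
where $\Pi$ is a Poisson process on $\{1,\dots,J\}\times\R^k$ with intensity $h_j(0)\,dt$. The second is the unique minimizer $\Phi_\tau(z)$ over $u\in\R^d$ of
\begin{equation}\label{eq:Ltau}
\mathcal L_\tau(u,z):=\sum_jw_j\,\E\Big(\tfrac12(G_ju+\Lambda_jz)'A_j^{-1}(G_ju+\Lambda_jz)+\tau s_j\xi\Big)_+^q,\qquad\tau\ge0.
\end{equation}
The third consists of the matrices and the bias vector
\begin{align*}
B_m&:=\mu_m\sum_jw_js_j^m\,G_j'A_j^{-1}G_j, &
\Psi&:=-\mu_{q-1}B_{q-1}^{-1}\sum_jw_js_j^{q-1}G_j'A_j^{-1}\Lambda_j,\\
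\Omega&:=\frac{2\,B_{q-1}^{-1}B_{q+1}B_{q-1}^{-1}}{c_k\,q(q+1)}, &
\gamma&:=-\frac{\mu_q}{q}\,B_{q-1}^{-1}\,\nabla_\theta\sum_jw_j(\theta)s_j(\theta)^q\Big|_{\theta=\theta_0}.
\end{align*}

\begin{theorem}[Limit Laws]\label{thm:limits}
Suppose Assumptions~\ref{ass:first}--\ref{ass:id} hold.
\begin{enumerate}
\item[(1)] If $M=o(N^{k/2})$ and $M=o(S^{k/4})$, then $M^{1/k}(\hat\Theta-\theta_0)\Rightarrow\mathcal P$ in the Hausdorff metric. Almost surely, $\mathcal P$ is a bounded polytope with the origin in its interior.
\item[(2)] If $M/N^{k/2}\to\infty$ and $N/\sqrt S\to\tau\in[0,\infty)$, then
\[
\sqrt N(\hat\theta-\theta_0)=\Phi_\tau(Z_N)+o_P(1)\Rightarrow\Phi_\tau(Z).
\]
\item[(3)] If $M/S^{k/4}\to\infty$ and $N/\sqrt S\to\infty$, then
\begin{equation}\label{eq:expansion}
\hat\theta-\theta_0=\frac{\Psi Z_N}{\sqrt N}+\frac{\gamma}{\sqrt S}+\frac{S^{(k-2)/8}}{\sqrt M}\,\eta_N+o_P(r_N),
\end{equation}
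where $(Z_N,\eta_N)\Rightarrow(Z,\eta)$ and $\eta\sim N(0,\Omega)$ is independent of $Z$.
\end{enumerate}
The remainders in (2) and (3) are uniform over $\hat\theta\in\hat\Theta$.
\end{theorem}

In case (1) there are too few inequalities, and the criterion is zero on a set much larger than the sampling error. In case (2) with $\tau=0$, the estimator minimizes a sum of $(k+4)$th powers of the errors in the first-order conditions. In case (3), simulation noise supplies the missing curvature. It also biases the estimator towards parameter values at which near-ties are rarer and simulations are less noisy.

The vector $\gamma$ vanishes only exceptionally. Since $\delta_j(\theta)$ has Jacobian $-A_j^{-1}G_j$ and $G$ has rank $d$, $\gamma$ is a surjective affine function of the slopes $\nabla h_j(0)$. Corollary~\ref{cor:examples} shows that symmetric perturbations do not remove it.

\begin{theorem}[Exact Rate]\label{thm:rate}
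Under Assumptions~\ref{ass:first}--\ref{ass:id}, $\mathcal E_N=O_P(r_N)$ with $r_N$ as in \eqref{eq:rate}. If $\gamma\ne0$ or $S\equiv\infty$, there is $c>0$ such that $\liminf_N\Pr(\mathcal E_N\ge c\,r_N)\ge c$.
\end{theorem}

\begin{corollary}[Required Numbers of Inequalities and Simulations]\label{cor:required}
Suppose Assumptions~\ref{ass:first}--\ref{ass:id} hold, and $\gamma\ne0$ or $S\equiv\infty$. Then $\mathcal E_N=O_P(N^{-1/2})$ if and only if
\[
S\gtrsim N\qquad\text{and}\qquad M\gtrsim N\,(S\wedge N^2)^{(k-2)/4}.
\]
These conditions imply $MS\gtrsim N^{(k+6)/4}$. For exact slacks they reduce to $M\gtrsim N^{k/2}$.
\end{corollary}

For example, perturbing ten cutoffs separately requires order $N^3$ inequalities at the best choice of $S$, and order $N^5$ with exact value functions. A centred normal limit of the kind stated by BBL does hold in an intermediate range. By \eqref{eq:expansion}, $\sqrt N(\hat\theta-\theta_0)\Rightarrow\Psi Z$ if $N=o(S)$, $S=o(N^2)$ and $NS^{(k-2)/4}=o(M)$.

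\subsection{The bootstrap}

Let $\hat\alpha^*$ be a consistent bootstrap of the first stage, so that the conditional law of $\sqrt N(\hat\alpha^*-\hat\alpha)$ tends to $N(0,\Sigma)$ in probability. Compute $\hat\theta^*$ from $\hat\alpha^*$ as in Definition~\ref{def:bbl}, with fresh draws.

\begin{theorem}[Bootstrap]\label{thm:boot}
In case (2) of Theorem~\ref{thm:limits}, the conditional law of $\sqrt N(\hat\theta^*-\hat\theta)$ tends in probability to the law of $\Phi_\tau(Z)$ if and only if $\Phi_\tau$ is linear.

Suppose that $\Lambda$ has full row rank. Suppose also that there are three disjoint sets of cells $\mathcal J_1,\mathcal J_2,\mathcal J_3$ and a vector $v\ne0$ that lies in the row space of $(G_j)_{j\in\mathcal J_i}$ for each $i$. Then $\Phi_\tau$ is nonlinear for every $\tau\ge0$.
\end{theorem}

The last hypothesis says that $v'\theta$ is identified from each of three groups of cells, for instance from three firms that share a cost parameter.

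\subsection{The choice of deviations}

\begin{theorem}[Paired Deviations]\label{thm:paired}
Suppose Assumptions~\ref{ass:first}--\ref{ass:id} hold. In Algorithm~\ref{alg:paired}, let $S/N^{1+1/(2n)}\to\infty$ and $\hat W\to_pW$, with $G'WG$ nonsingular.
\begin{enumerate}
\item[(1)] $\sqrt N(\tilde\theta-\theta_0)\Rightarrow\tilde u:=-(G'WG)^{-1}G'W\Lambda Z$.
\item[(2)] Let $W$ be the Moore--Penrose inverse of $\Lambda\Sigma\Lambda'$. Then $\tilde u\sim N(0,(G'WG)^{-1})$. For every $H$ satisfying Assumption~\ref{ass:dev}, each of $\Psi Z$ and $\Phi_\tau(Z)$, $\tau\ge0$, is the sum of $\tilde u$ and an independent random vector.
\end{enumerate}
\end{theorem}

The algorithm uses $2nkJ$ deviations for every sample size. If $\Lambda$ has full column rank and $G=-\Lambda\dot\alpha$, the variance in (2) equals $(\dot\alpha'\Sigma^{-1}\dot\alpha)^{-1}$. When $\Sigma^{-1}$ is the Fisher information for $\alpha$, this is the information bound of the model $\theta\mapsto\alpha(\theta)$, as in \citet{PSD}.

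\subsection{Results for the examples}

\begin{corollary}[Examples]\label{cor:examples}
The games of Section~\ref{sec:game} satisfy Assumptions~\ref{ass:dev}(2), \ref{ass:dev}(3) and~\ref{ass:sim}. The model of Section~\ref{sec:toy} satisfies Assumptions~\ref{ass:first}--\ref{ass:id}, and in that model the following hold.
\begin{enumerate}
\item[(1)] With $D_\beta:=1+\beta/\{J(1-\beta)\}$,
\[
\gamma=\frac{\mu_{5/2}}{5\mu_{3/2}}\cdot\frac{\pi}{\sqrt{3(1-\beta^2)}}\cdot\frac{1-2p}{D_\beta\,p(1-p)},
\]
which is non-zero unless $\theta_0=0$.
\item[(2)] $\Phi_0(z)=\arg\min_u\sum_j|z_j-u|^5$. In case (2) of Theorem~\ref{thm:limits}, the bootstrap is inconsistent for every $J\ge3$.
\item[(3)] $\Phi_0(Z)$ is not normally distributed for any sufficiently large $J$.
\end{enumerate}
\end{corollary}

Thus the conclusion of the BBL proposition can fail along with its hypothesis. Take $\theta_0\ne0$, $S=\lceil N^{2/3}\rceil$ and $M=N^2$ in this model. Then $N/S^2\to0$, yet $N^{1/3}(\hat\theta-\theta_0)\to_p\gamma\ne0$.

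\section{Conclusion}
\label{sec:conclusion}

The BBL criterion learns about payoffs only from deviations that are close to optimal. Random perturbations rarely produce such deviations, and simulation noise easily hides their small cost. We have turned these two facts into an exact rate, three limit laws, and necessary and sufficient conditions on the numbers of inequalities and simulations. Pairing small deviations and differencing their slacks avoids both problems.

The analysis has limits. It assumes payoffs affine in $\theta$, finitely many cells and a parametric first stage, and it is pointwise in the model. The results for finite $S$ concern independent simulations. Common random numbers make the simulation variance vanish at $\delta=0$ and are not covered, although the case $S=\infty$ shows what remains when simulation error is removed entirely. When $\gamma=0$ and $S$ is finite, we claim $r_N$ only as an upper bound.

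\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Auxiliary statements}

The second stage depends on the data only through $\hat\alpha$. By Skorokhod's representation we may assume that $Z_N\to Z$ almost surely (for Theorem~\ref{thm:hessian}, that $\hat\alpha\to\alpha_0$ almost surely). We therefore argue conditionally, treating $\hat\alpha=\alpha_N$ as a deterministic sequence. The unconditional statements follow by dominated convergence and Fatou's lemma. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $\rho\to0$ be a scale, to be chosen in each case, such that
\begin{equation}\label{eq:scale}
z_N:=(\alpha_N-\alpha_0)/\rho\to z,\qquad S^{-1/2}/\rho^2\to\kappa\in[0,\infty).
\end{equation}
Put $\nu:=M\rho^k$, $U_l:=\hat a_l/\rho^2$ and $V_l:=\hat b_l/\rho$. In the local parameter $u=(\theta-\theta_0)/\rho$, the criterion $\hat Q$ is a positive multiple of the convex function
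\[
L(u):=\frac1\nu\sum_{l=1}^M(U_l+V_l'u)_-^2 .
\]
The set $(\Theta-\theta_0)/\rho$ eventually contains every fixed ball.

For a generic draw $X=(j,\delta)$, write $t:=\delta/\rho$ and $T:=(|\delta|\wedge1)/\rho$. Write also $(\hat a,\hat b)=(a,b)+S^{-1/2}\zeta$, where $\zeta=(\zeta_0,\zeta_1)$ is set to zero if $S=\infty$. By the Marcinkiewicz--Zygmund inequality, each conditional moment of $|\zeta|$ is bounded uniformly in $X$ and $N$.

Let $\lambda$ be the measure on $\R^{1+d}$ defined by
\[
\int f\,d\lambda:=\sum_jh_j(0)\int_{\R^k}\E f\big(\tfrac12t'A_jt+t'\Lambda_jz+\kappa s_j\xi,\ G_j't\big)\,dt .
\]
Call a Borel function $f$ \emph{admissible} if $|f(U,V)|\le C(1+|U|+|V|)^{C}\one\{U\le C(1+|V|)\}$ for some $C$. The first lemma shows that only perturbations of order $\rho$ matter.

\begin{lemma}[Localization]\label{lem:local}
Suppose Assumptions~\ref{ass:dev} and~\ref{ass:sim} and condition \eqref{eq:scale} hold, and let $f$ be admissible.
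\begin{enumerate}
\item[(i)] For every $m$ there is $C_m$ such that, for all $D\ge0$ and all large $N$,
\[
\E\big[|f(U,V)|\,\big|\,X\big]\le \frac{C_m}{(1+T)^{m}},\qquad
\rho^{-k}\,\E\big[|f(U,V)|\one\{T\ge D\}\big]\le \frac{C_m}{(1+D)^{m}}.
\]
\item[(ii)] If $f$ is continuous $\lambda$-almost everywhere, then $\rho^{-k}\E f(U,V)\to\int f\,d\lambda$. If also $\nu\to\infty$, then $\nu^{-1}\sum_lf(U_l,V_l)\to_p\int f\,d\lambda$.
\item[(iii)] $\int(U+V'u)_-^2\,d\lambda=(2c_k/q)\,\mathcal L_\kappa(u,z)$. If $z=0$ and $\kappa=1$, then
\[
\int VV'\one\{U<0\}\,d\lambda=c_kB_{q-1},\qquad\int VV'U_-^2\,d\lambda=\frac{2c_k}{q(q+1)}B_{q+1}.
\]
\end{enumerate}
\end{lemma}

The second lemma gives the bias. The leading term of the expected score is zero by symmetry, so the next term is needed.

\begin{lemma}[Expected Score]\label{lem:score}
Suppose Assumptions~\ref{ass:dev}--\ref{ass:id} hold, $\rho=S^{-1/4}$ and $z_N\to0$. Then
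\[
\rho^{-k}\,\E[U_-V]=c_kB_{q-1}(\Psi z_N+\rho\gamma)+o(|z_N|+\rho).
\]
\end{lemma}

The third lemma covers the case in which the number of relevant inequalities stays bounded.

\begin{lemma}[Few Relevant Inequalities]\label{lem:few}
Suppose Assumptions~\ref{ass:dev}--\ref{ass:id} and condition \eqref{eq:scale} hold with $\rho=M^{-1/k}$. Then $\mathcal E_N=O_P(\rho)$ and $\liminf_N\Pr(\mathcal E_N\ge\rho)>0$.
\end{lemma}

\subsection{Proofs of auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(i) Assumption~\ref{ass:dev} gives
\[
|b_j(\delta,\alpha)|\le C(|\delta|\wedge1),\qquad|a_j(\delta,\alpha)-a_j(\delta,\alpha_0)|\le C(|\delta|\wedge1)|\alpha-\alpha_0|,
\]
and $a_j(\delta,\alpha_0)\asymp(|\delta|\wedge1)^2$ where $h_j>0$. With \eqref{eq:scale}, it follows that almost surely
\[
cT^2-C(T+|\zeta|)\le U\le C(T^2+T+|\zeta|),\qquad|V|\le C(T+|\zeta|).
\]
If $f(U,V)\ne0$, then $cT^2\le C(1+T+|\zeta|)$, so $1+T\le C(1+|\zeta|)$. Hence $|f(U,V)|\le C_m(1+|\zeta|)^{C+m}(1+T)^{-m}$, and the first bound follows from the moment bounds on $\zeta$.

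For the second bound, use the first with $m+k$ in place of $m$. Since $h_j$ is bounded, the region $|\delta|\le1$ contributes at most $C\int_{|t|\ge D}(1+|t|)^{-m-k}dt$. The region $|\delta|>1$ has $T=1/\rho$ and contributes at most $C(1+1/\rho)^{-m}\one\{1/\rho\ge D\}$.

(ii) Fix $(j,t)$. Because $(a_j,b_j)(0,\cdot)=0$ and $\partial_\delta a_j(0,\alpha_0)=0$, Taylor's theorem gives
\[
a_j(\rho t,\alpha_N)/\rho^2\to\tfrac12t'A_jt+t'\Lambda_jz,\qquad b_j(\rho t,\alpha_N)/\rho\to G_j't.
\]
Lyapunov's central limit theorem gives $S^{-1/2}\zeta_0/\rho^2\Rightarrow\kappa s_j\xi$, while $S^{-1/2}\zeta_1/\rho\to_p0$. By uniform integrability, $\E[f(U,V)\mid X=(j,\rho t)]$ converges for almost every $t$ to the integrand in the definition of $\lambda$. Substitute $\delta=\rho t$ and use (i) and dominated convergence to obtain the first claim. For the second, note that $|f|^2$ is admissible, so the sum has variance $O(1/\nu)$.

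(iii) Polar coordinates and the beta integral give, for $y\in\R$,
\begin{equation}\label{eq:polar}
\begin{gathered}
\int\big(y-\tfrac12|v|^2\big)_+^2dv=\frac{2c_k}{q}y_+^q,\qquad
\int vv'\one\{\tfrac12|v|^2<y\}\,dv=c_ky_+^{q-1}I,\\
\int vv'\big(y-\tfrac12|v|^2\big)_+^2dv=\frac{2c_k}{q(q+1)}y_+^{q+1}I,
\end{gathered}
\end{equation}
with all integrals over $\R^k$. For the first claim, substitute $v=A_j^{1/2}t+A_j^{-1/2}(G_ju+\Lambda_jz)$. For the other two, substitute $v=A_j^{1/2}t$. In each case use the symmetry of $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Here $U=a/\rho^2+\zeta_0$ and $V=b/\rho+\rho\zeta_1$. Let $s_j(\delta,\theta,\alpha)$ be the standard deviation of one simulated slack.

\medskip\noindent\emph{Step 1: truncation.}
Choose a closed ball around $\delta=0$ with the following properties for all $j$ and all $(\theta,\alpha)$ near $(\theta_0,\alpha_0)$. On the ball, $h_j$ and $s_j$ are smooth, $s_j\ge c$, and $\partial^2_{\delta\delta'}g_j\ge cI$. Let $\chi:\R^k\to[0,1]$ be smooth, supported in the interior of the ball, and equal to one near zero. By Lemma~\ref{lem:local}(i) with $D\asymp1/\rho$, inserting the factor $\chi(\delta)$ changes $\rho^{-k}\E[U_-V]$ by $O(\rho^2)$.

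\medskip\noindent\emph{Step 2: Gaussian simulation errors.}
Given $X$, let $\bar\zeta$ be centred normal with the same covariance as $\zeta$. Lemma~\ref{lem:local}(i) also holds for $\bar\zeta$, because its proof uses only moment bounds. Put $y:=a/\rho^2$. Replacing $\zeta$ by $\bar\zeta$ changes $\E[U_-V\mid X]$ by
\begin{equation}\label{eq:replace}
\frac b\rho\big\{\E(y+\bar\zeta_0)_--\E(y+\zeta_0)_-\big\}
+\rho\big\{\E[(y+\bar\zeta_0)_-\bar\zeta_1]-\E[(y+\zeta_0)_-\zeta_1]\big\},
\end{equation}
where the expectations are conditional on $X$.

We use the mean central limit theorem \citep[Chapter~4]{CGS}. For $S$ centred i.i.d.\ variables with variance $s^2$ and third absolute moment $m_3$, it bounds the Wasserstein-1 distance between $S^{-1/2}$ times their sum and $N(0,s^2)$ by $Cm_3/(s^2\sqrt S)$. Hence the first brace in \eqref{eq:replace} is $O(\rho^2)$ on the support of $\chi$. It is also $O((1+T)^{-m})$ for every $m$, by Lemma~\ref{lem:local}(i). Interpolating between the two bounds, and using $|b|/\rho\le CT$, shows that the first term is at most $C\rho^{3/2}(1+T)^{-k-1}$.

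The second brace is at most $C(1+T)^{-k-1}$ by the Cauchy--Schwarz inequality and Lemma~\ref{lem:local}(i). For fixed $(j,t)$ it tends to zero, by the central limit theorem and uniform integrability. Integrating over $t$ shows that the replacement changes $\rho^{-k}\E[\chi U_-V]$ by $o(\rho)$.

\medskip\noindent\emph{Step 3: centring at the best deviation.}
Let $\Upsilon(y,s):=\E(y+s\xi)_+^2$. With Gaussian errors, the truncated expected criterion is
\[
Q^\circ(\theta,\alpha):=\sum_j\int(\chi h_j)(\delta)\,\Upsilon\big(-g_j(\delta;\theta,\alpha),\ \rho^2s_j(\delta,\theta,\alpha)\big)\,d\delta .
\]
Differentiating under the expectation and using Steps 1 and 2 gives
\begin{equation}\label{eq:scoregrad}
\rho^{-k}\,\E[U_-V]=-\tfrac12\rho^{-k-3}\,\nabla_\theta Q^\circ(\theta_0,\alpha_N)+o(\rho).
\end{equation}

By the implicit function theorem, $g_j(\cdot\,;\theta,\alpha)$ has a unique critical point $\delta_j=\delta_j(\theta,\alpha)$ in the ball, and it is smooth in $(\theta,\alpha)$. Put $R_j(\theta,\alpha):=-g_j(\delta_j;\theta,\alpha)$. Taylor's formula with integral remainder gives
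\[
g_j(\delta_j+v;\theta,\alpha)=-R_j(\theta,\alpha)+\tfrac12v'\bar A_j(v,\theta,\alpha)v,
\]
where $\bar A_j$ is smooth, is at least $cI$, and equals the Hessian at $\delta_j$ when $v=0$. Substituting $\delta=\delta_j+\rho t$ yields $Q^\circ=\rho^{k+4}\sum_jK_j(R_j/\rho^2,\theta,\alpha,\rho)$, where
\[
K_j(y,\theta,\alpha,\rho):=\int(\chi h_j)(\delta_j+\rho t)\,\Upsilon\Big(y-\tfrac12t'\bar A_j(\rho t,\theta,\alpha)t,\ s_j(\delta_j+\rho t,\theta,\alpha)\Big)\,dt .
\]
Near $(y,\theta,\alpha,\rho)=(0,\theta_0,\alpha_0,0)$, the integrand and its first derivatives in $(y,\theta)$ are continuous and bounded by $Ce^{-|t|^2}$. Therefore $\partial_yK_j$ and $\nabla_\theta K_j$ exist and are jointly continuous there. By \eqref{eq:polar},
\[
K_j(y,\theta,\alpha_0,0)=\frac{2c_k}q\,w_j(\theta)\,\E\big(y+s_j(\theta)\xi\big)_+^q .
\]
At $(0,\theta_0,\alpha_0,0)$ the two derivatives are thus
\begin{equation}\label{eq:Kder}
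\partial_yK_j=2c_k\mu_{q-1}w_js_j^{q-1},\qquad\nabla_\theta K_j=\frac{2c_k\mu_q}q\,\nabla_\theta(w_js_j^q).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
At $(\theta_0,\alpha_N)$ we have $\delta_j=-\rho A_j^{-1}\Lambda_jz_N+o(\rho|z_N|)$. Since $g_j$ vanishes at $\delta=0$, it follows that $R_j=O(|\delta_j|^2)=o(\rho^2)$. By the envelope theorem,
\[
\nabla_\theta R_j=-b_j(\delta_j,\alpha_N)=\rho\,G_j'A_j^{-1}\Lambda_jz_N+o(\rho|z_N|).
\]
The main term of \eqref{eq:scoregrad} equals $-\frac12\sum_j\{\rho^{-1}\partial_yK_j\,\nabla_\theta R_j+\rho\nabla_\theta K_j\}$. Inserting \eqref{eq:Kder} and the definitions of $\Psi$ and $\gamma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Here $\nu=1$. By Lemma~\ref{lem:local}(i), $\Pr(U\le|V|)\le C/M$. With probability at least $(1-C/M)^M$, therefore, $L$ vanishes on the unit ball, and then $\mathcal E_N\ge\rho$. This proves the lower bound.

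For the upper bound, Lemma~\ref{lem:local}(i) gives $L(0)=O_P(1)$. Since $G$ has rank $d$, there is $c_0>0$ with the following property. For every $u$, some cell $j$ and some $e\in\{\pm e_1,\dots,\pm e_k\}$ satisfy $e'G_ju\le-2c_0|u|$. For $D\ge1$, consider the open sets
\[
\mathcal O_{j,e}:=\{(U,V):\ U<C_0D^2,\ |V-DG_j'e|<c_0D\}.
\]
Take $C_0$ large and $c_1>0$ small, neither depending on $D$. In the definition of $\lambda$, all $(t,\xi)$ in cell $j$ with $|t-De|<c_1D$ and $\xi\le0$ are then mapped into $\mathcal O_{j,e}$. Hence $\lambda(\mathcal O_{j,e})\ge cD^k$.

Apply Lemma~\ref{lem:local}(ii) to non-negative continuous functions increasing to the indicator of $\mathcal O_{j,e}$. This gives $\liminf_NM\Pr\{(U,V)\in\mathcal O_{j,e}\}\ge cD^k$. So each of the sets contains a draw with probability at least $1-2kJe^{-cD^k}-o(1)$. On that event,
\[
\inf_{|u|=R}L(u)\ge(c_0DR-C_0D^2)_+^2\qquad\text{for every }R>0.
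\]
Choosing first $D$ and then $R$ large makes the right-hand side exceed $L(0)$ with limiting probability as close to one as desired. By convexity, all minimizers then lie in the ball of radius $R$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
We have $\nabla\hat Q(\theta)=-2M^{-1}\sum_l(\hat a_l+\hat b_l'(\theta-\theta_0))_-\hat b_l$. The supremum in the theorem is therefore at most
\[
\frac2M\sum_{l=1}^M|\hat b_l|^2\,\one\{\hat a_l\le\epsilon_N|\hat b_l|\}.
\]
Given $X_l=x$, the pair $(\hat a_l,\hat b_l)$ tends in probability to $(a,b)(x,\alpha_0)$. By \eqref{eq:noties}, the summand tends to zero in probability for almost every $x$. The bound on third moments makes it uniformly integrable, so its expectation tends to zero. Markov's inequality finishes the proof.
\end{proof}

We record some properties of $\Phi_\tau$. The function $y\mapsto\E(y+\tau s_j\xi)_+^q$ is convex and strictly increasing on $[0,\infty)$, and $G$ has rank $d$. Hence $\mathcal L_\tau(\cdot,z)$ is strictly convex. Jensen's inequality gives $\mathcal L_\tau(u,z)\ge c|Gu+\Lambda z|^{2q}$, while $\mathcal L_\tau(0,z)\le C(|z|^2+\tau)^q$. So the minimizer exists, is unique, and satisfies $|\Phi_\tau(z)|\le C(|z|+\sqrt\tau)$. By uniqueness it is jointly continuous in $(\tau,z)$ and odd in $z$.

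\begin{proof}[Proof of Theorem~\ref{thm:limits}]
\emph{Part (1).} Take $\rho=M^{-1/k}$, so that $z=0$ and $\kappa=0$. Fix $R$ and let $\mathbb B_R$ be the closed ball of radius $R$. For large $D$, points of $\Pi$ with $|t|>D$ impose no restriction on $\mathbb B_R$. By Lemma~\ref{lem:local}(i), with probability at least $1-C/D$ every draw with $T>D$ has $U>R|V|$ and imposes no restriction either.

The draws $(j,t)$ with $|t|\le D$ form a binomial process whose intensity converges uniformly to $h_j(0)$. They converge in law to the restriction of $\Pi$ to $|t|\le D$. For these draws, $(U,V)-(\frac12t'A_jt,G_j't)\to_p0$, and the limiting first coordinates are almost surely positive. When all $U_l$ are positive, $L(0)=0$ and the minimizers of $L$ are its zeros.

The intersection of $\mathbb B_R$ with finitely many half-spaces $\{U_l+V_l'u\ge0\}$ has radial function $\min\{R,\min_lU_l/(V_l'v)_-\}$, $|v|=1$. This is jointly continuous in $v$ and the coefficients when all $U_l>0$, so the intersection is continuous in the Hausdorff metric. The continuous mapping theorem, followed by $D\to\infty$, gives
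\[
\{(\hat\Theta-\theta_0)/\rho\}\cap\mathbb B_R\Rightarrow\mathcal P\cap\mathbb B_R .
\]
Lemma~\ref{lem:few} now shows that the convex set $\mathcal P$ is almost surely bounded, and it allows $R\to\infty$. Only finitely many constraints matter in any ball, and all are slack at the origin. So $\mathcal P$ is a polytope with the origin in its interior.

\medskip\noindent\emph{Part (2).} Take $\rho=N^{-1/2}$, so that $z_N=Z_N$, $\kappa=\tau$ and $\nu\to\infty$. By Lemma~\ref{lem:local}, $L(u)\to_p(2c_k/q)\mathcal L_\tau(u,z)$ for each $u$. Random convex functions that converge pointwise in probability converge uniformly on compact sets in probability \citep{Pollard}. The limit has the unique minimizer $\Phi_\tau(z)$, so by convexity all minimizers of $L$ converge to it. Continuity of $\Phi_\tau$ gives the claim.

\medskip\noindent\emph{Part (3).} Take $\rho=S^{-1/4}$, so that $z=0$, $\kappa=1$ and $\nu\to\infty$. As in part (2), all minimizers $\hat u$ of $L$ tend in probability to $\Phi_1(0)=0$. With probability tending to one they are interior, and so they solve $\ell(\hat u)=0$, where
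\[
\ell(u):=\frac1\nu\sum_l(U_l+V_l'u)_-V_l .
\]
The inequality $|(U+y)_--U_-+y\one\{U<0\}|\le|y|\one\{|U|\le|y|\}$ gives $|\ell(u)-\ell(0)+\hat Bu|\le|u|\,\Delta(|u|)$, with
\[
\hat B:=\frac1\nu\sum_lV_lV_l'\one\{U_l<0\},\qquad\Delta(\epsilon):=\frac1\nu\sum_l|V_l|^2\one\{|U_l|\le\epsilon|V_l|\}.
\]
Because $\kappa s_j>0$, the sets $\{|U|=\epsilon|V|\}$, $\epsilon\ge0$, are $\lambda$-null. Lemma~\ref{lem:local} therefore gives $\hat B\to_pc_kB_{q-1}$. It also shows that $\Delta(\epsilon)$ converges in probability to a limit that vanishes as $\epsilon\downarrow0$. Since $\Delta$ is monotone, $\Delta(|\hat u|)=o_P(1)$. Consequently, uniformly over minimizers,
\begin{equation}\label{eq:linear}
\hat u=(c_kB_{q-1})^{-1}\ell(0)+o_P(|\ell(0)|).
\end{equation}

The vector $\sqrt\nu\{\ell(0)-\E\ell(0)\}$ is a sum of $M$ i.i.d.\ terms. By Lemma~\ref{lem:local}, its covariance tends to $2c_kB_{q+1}/\{q(q+1)\}$, and the sum of the third absolute moments is $O(\nu^{-1/2})$. By Lyapunov's theorem,
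\[
\eta_N:=(c_kB_{q-1})^{-1}\sqrt\nu\,\{\ell(0)-\E\ell(0)\}\Rightarrow N(0,\Omega).
\]
This conditional limit does not depend on $Z$, which gives the asserted independence. Lemma~\ref{lem:score} evaluates $\E\ell(0)=\rho^{-k}\E[U_-V]$. Multiplying \eqref{eq:linear} by $\rho$ and using $\rho\nu^{-1/2}=S^{(k-2)/8}M^{-1/2}$ yields \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
It suffices to find, within every subsequence, a further subsequence along which $\mathcal E_N/r_N$ is tight and, under the extra hypothesis, does not tend to zero in probability. Pass to a subsequence along which $M^{-1/k}/\rho_N$, $N^{-1/2}/\rho_N$ and $S^{-1/4}/\rho_N$ all converge. By Assumption~\ref{ass:id} we can fix $v\ne0$ and $z^\circ$ with $\Lambda z^\circ=-Gv$. Then $\Phi_\tau(z^\circ)=v$ and $\Psi z^\circ=v$.

Suppose first that $M^{-1/k}/\rho_N$ has a positive limit. Then $r_N\asymp M^{-1/k}$, and Lemma~\ref{lem:few} gives both claims.

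Suppose next that $M^{-1/k}/\rho_N\to0$ and $N^{-1/2}/\rho_N$ has a positive limit. Then $r_N\asymp N^{-1/2}$, and Theorem~\ref{thm:limits}(2) gives $\sqrt N\mathcal E_N\Rightarrow|\Phi_\tau(Z)|$. The limit is positive with positive probability, because $Z$ has full support and $\Phi_\tau$ is continuous and non-zero at $z^\circ$.

In the remaining case, $\rho_N=S^{-1/4}$ eventually and Theorem~\ref{thm:limits}(3) applies. Along a further subsequence, $\mathcal E_N/r_N\Rightarrow|\pi_1\Psi Z+\pi_2\gamma+\pi_3\eta|$ for non-negative numbers $\pi_i$ that sum to one. We have $\Psi\ne0$ and $\Omega>0$. If $\gamma\ne0$, the limit is therefore not almost surely zero. This case cannot arise when $S\equiv\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:required}]
By Theorem~\ref{thm:rate}, $\mathcal E_N=O_P(N^{-1/2})$ if and only if $r_N=O(N^{-1/2})$. This means $S\gtrsim N$ and $M\rho_N^k\gtrsim N\rho_N^2$. Put $\bar\rho:=(S\wedge N^2)^{-1/4}$, so that $\rho_N=\bar\rho\vee M^{-1/k}$ and $N\bar\rho^2\ge1$. The second condition of the corollary is $M\bar\rho^k\gtrsim N\bar\rho^2$.

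The two conditions on $M$ coincide when $\rho_N=\bar\rho$. When $\rho_N=M^{-1/k}$, each of them implies $M^{-1/k}\lesssim\bar\rho$. Then $\rho_N\asymp\bar\rho$, and they are again equivalent. Finally, $S(S\wedge N^2)^{(k-2)/4}$ increases with $S$ for every $k\ge1$, which gives the bound on $MS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
\emph{Step 1: consistency is equivalent to linearity.}
Put $Z_N^*:=\sqrt N(\hat\alpha^*-\hat\alpha)$. Unconditionally, $\hat\alpha^*$ satisfies Assumption~\ref{ass:first} with covariance $2\Sigma$. Applying Theorem~\ref{thm:limits}(2) to $\hat\alpha$ and to $\hat\alpha^*$ gives
\[
\sqrt N(\hat\theta^*-\hat\theta)=\Phi_\tau(Z_N+Z_N^*)-\Phi_\tau(Z_N)+o_P(1).
\]
Let $\mathcal D(z)$ be the bounded-Lipschitz distance between the laws of $\Phi_\tau(z+Z)-\Phi_\tau(z)$ and $\Phi_\tau(Z)$. By the display, the distance between the bootstrap law and its target converges in distribution to $\mathcal D(Z)$. Since $\mathcal D$ is continuous and $Z$ has full support, consistency is equivalent to $\mathcal D\equiv0$. This holds if $\Phi_\tau$ is linear.

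Conversely, let $\mathcal D\equiv0$. Because $\Phi_\tau$ is odd, comparing means gives $\E\Phi_\tau(z+Z)=\Phi_\tau(z)$ for all $z$. The Fourier transform of $\Phi_\tau$ is then a tempered distribution annihilated by the function $v\mapsto1-e^{-v'\Sigma v/2}$. It is supported at the origin, so $\Phi_\tau$ is a polynomial. An odd polynomial of at most linear growth is linear.

\medskip\noindent\emph{Step 2: nonlinearity.}
By \eqref{eq:Ltau}, $\Phi_\tau(Rz)/R=\Phi_{\tau/R^2}(z)\to\Phi_0(z)$ as $R\to\infty$. It is therefore enough to show that $\Phi_0$ is nonlinear. We have $\Phi_0(z)=0$ if and only if
\[
\sum_jG_j'\psi_j(\Lambda_jz)=0,\qquad\psi_j(m):=w_j(m'A_j^{-1}m)^{q-1}A_j^{-1}m.
\]
Each $\psi_j$ is an odd bijection of $\R^k$ that is positively homogeneous of degree $k+3$. For $i=1,2,3$ we can therefore choose $m^{(i)}\in\R^{kJ}$, supported on $\mathcal J_i$, with $\sum_jG_j'\psi_j(m_j^{(i)})=v$. Choose $z_2$ and $z_3$ with $\Lambda z_i=m^{(1)}-m^{(i)}$. Then $\Phi_0(z_2)=\Phi_0(z_3)=0$. At $z_2+z_3$ the displayed sum equals $(2^{k+3}-2)v\ne0$, so $\Phi_0(z_2+z_3)\ne0$.
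\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paired}]
(1) The difference formula reproduces the derivative at zero of every polynomial of degree at most $2n$. The intercept and the slope of the affine map $\hat m$ therefore differ from those of $(\partial_\delta g_j(0;\theta,\hat\alpha))_{j\le J}$ by
\[
O_P\big(\epsilon^{2n}+S^{-1/2}/\epsilon\big)=O_P\big(S^{-n/(2n+1)}\big)=o_P(N^{-1/2}).
\]
Hence $\hat m(\theta)=N^{-1/2}\{\Lambda Z_N+o_P(1)\}+\{G+o_P(1)\}(\theta-\theta_0)$. Solving the normal equations gives the claim.

(2) Put $\Xi:=\Lambda\Sigma\Lambda'$. By Assumption~\ref{ass:id}, $\Xi WG=G$ and $G'WG$ is nonsingular. It follows that $\operatorname{Var}\tilde u=(G'WG)^{-1}$ and $\operatorname{Cov}(\Lambda Z,\tilde u)=-G(G'WG)^{-1}$. The normal vector $\Lambda Z+G\tilde u$ is thus uncorrelated with $\tilde u$, and hence independent of it.

Both $\Psi z$ and $\Phi_\tau(z)$ have the form $\varphi(\Lambda z)$ for a map $\varphi$ with $\varphi(m+Gv)=\varphi(m)-v$. Therefore $\varphi(\Lambda Z)=\tilde u+\varphi(\Lambda Z+G\tilde u)$, as claimed.
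\end{proof}

\subsection{Verification for the examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We use a standard property of Gumbel shocks. For any cutoffs,
\begin{equation}\label{eq:gumbel}
\max_y\{\alpha(y)+\varepsilon(y)\}=\log\sum_ye^{\alpha(y)}+\varepsilon^*,
\end{equation}
where $\varepsilon^*$ is standard Gumbel and independent of the chosen action. In particular, the shock of the chosen action has mean equal to a constant plus the entropy of the choice probabilities $P_y$.

\medskip\noindent\emph{Step 1: smoothness and simulation.}
Every derivative of $P_y$ or $P_y\log P_y$ with respect to the cutoffs is a polynomial in these bounded quantities. The value function is the expected flow payoff multiplied by $(I-\beta\mathsf T)^{-1}$, where $\mathsf T$ is the state transition matrix. This inverse is uniformly bounded, so Assumption~\ref{ass:dev}(2) holds for a small ball $\mathcal A$.

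The coefficients of a simulated payoff are bounded by $C\sum_{t\ge0}\beta^t(1+\max_y|\varepsilon_t(y)|)$, which has all moments. Their second moments solve linear recursions with discount factor $\beta^2$, whose coefficients are smooth by \eqref{eq:gumbel}. Given the states and actions, each simulated payoff has variance $\pi^2/\{6(1-\beta^2)\}>0$, again by \eqref{eq:gumbel}. This verifies Assumption~\ref{ass:sim}.

\medskip\noindent\emph{Step 2: strictness.}
Let $P^0$ be the equilibrium choice probabilities of the deviating player, and let $P$ be those after the deviation. The expected one-period loss in state $\omega$ is the Kullback--Leibler divergence of $P(\cdot\mid\omega)$ from $P^0(\cdot\mid\omega)$. Telescoping the Bellman equation along the deviating path gives
\[
a_j(\delta,\alpha_0)=\E\sum_{t\ge0}\beta^t\,\mathrm{KL}\big(P(\cdot\mid\omega_t)\,\|\,P^0(\cdot\mid\omega_t)\big).
\]
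The right-hand side is continuous in $P$ on the compact set of all choice probabilities. If it is zero, then $P=P^0$ in every state that the path can reach, and irreducibility implies that this is every state. For $P$ near $P^0$, the discounted occupation of each state is bounded below. Pinsker's inequality and compactness now give $a_j\ge c|P-P^0|^2$. Log-odds are Lipschitz functions of $P$ near $P^0$ and $E_j$ is injective, so $|P-P^0|\ge c(|\delta|\wedge1)$. This verifies Assumption~\ref{ass:dev}(3).

\medskip\noindent\emph{Step 3: the model in closed form.}
The coordinates of $Z$ are i.i.d.\ $N(0,J/\{p(1-p)\})$. By \eqref{eq:gumbel}, the flow payoff under cutoff $\alpha$ is
\begin{equation}\label{eq:flow}
\log(1+e^\alpha)+(\theta-\alpha)y+\varepsilon^*,
\end{equation}
where $y\in\{0,1\}$ is the action. The derivative of its mean with respect to $\alpha$ is $(\theta-\alpha)F'(\alpha)$. The discounted occupation of state $j$, starting from $j$, is $D_\beta$. Hence
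\[
\partial_\delta g_j(\delta;\theta,\alpha)=D_\beta(\alpha_j+\delta-\theta)F'(\alpha_j+\delta).
\]
It follows that $A_j=D_\beta\,p(1-p)$, $G_j=-A_j$ and $\Lambda_j=A_je_j'$, so Assumption~\ref{ass:id} holds. With $q=5/2$, the formula for $\Phi_0$ follows from \eqref{eq:Ltau}. Theorem~\ref{thm:boot} applies when $J\ge3$, which proves (2).

Next, $\delta_j(\theta)=\theta-\theta_0$ and $w_j(\theta)=h_j(\theta-\theta_0)\{D_\beta F'(\theta)\}^{-1/2}$, so $w_j'/w_j=p-\frac12$ at $\theta_0$. At this deviation every cutoff on either path equals $\theta_0$ or $\theta$. By \eqref{eq:flow}, each discounted payoff is the sum of a constant, $\sum_t\beta^t\varepsilon_t^*$, and an independent term bounded by $C|\theta-\theta_0|$. Therefore
\[
s_j(\theta)^2=\frac{\pi^2}{3(1-\beta^2)}+O(|\theta-\theta_0|^2).
\]
The definition of $\gamma$ now gives $\gamma=\mu_qs_j(\frac12-p)/(q\mu_{q-1}A_j)$, which is (1).

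\medskip\noindent\emph{Step 4: non-normality.}
Since $\Phi_0$ is homogeneous of degree one, we may take $Z\sim N(0,I_J)$. The value $\Phi_0(z)$ is the root $u$ of $\sum_j\psi(z_j-u)=0$, where $\psi(y)=y|y|^3$. For $0<u\le1$ we have $\E\psi(\xi-u)\le-cu$ and $\operatorname{Var}\psi(\xi-u)\le C$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr\{\Phi_0(Z)>u\}=\Pr\Big\{\sum_j\psi(Z_j-u)>0\Big\}\le\frac C{Ju^2},
\end{equation}
with $C$ independent of $J$.

Suppose that $\Phi_0(Z)$ is normal. By symmetry it is then $N(0,\sigma_J^2)$ for some $\sigma_J$. Direct calculation gives $\Phi_0(e_1)=u_J:=\{1+(J-1)^{1/4}\}^{-1}$. Fix $0<u<u_J$. By continuity and homogeneity, for all large $R$ we have $\Phi_0>Ru$ on the unit ball around $Re_1$. Thus
\[
\exp\Big(-\frac{R^2u^2}{2\sigma_J^2}\Big)\ge\Pr\{\Phi_0(Z)>Ru\}\ge c(J)\exp\Big(-\frac{(R+1)^2}2\Big)
\]
for some $c(J)>0$. Letting $R\to\infty$ and then $u\uparrow u_J$ gives $\sigma_J\ge u_J$. Hence $\Pr\{\Phi_0(Z)>u_J\}\ge\Pr(\xi>1)$. Since $Ju_J^2\to\infty$, this contradicts \eqref{eq:cheb} for all large $J$, and (3) follows.
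\end{proof}

\begin{thebibliography}{99}

\bibitem[Aguirregabiria et~al.(2021)]{ACR} Aguirregabiria, V., A. Collard-Wexler and S. P. Ryan (2021). Dynamic games in empirical industrial organization. In \emph{Handbook of Industrial Organization}, Vol.~4. Elsevier. arXiv:2109.01725.

\bibitem[Aguirregabiria and Magesan(2013)]{AM} Aguirregabiria, V. and A. Magesan (2013). Euler equations for the estimation of dynamic discrete choice structural models. \emph{Advances in Econometrics} 31, 3--44.

\bibitem[Armstrong(2015)]{Armstrong} Armstrong, T. B. (2015). Asymptotically exact inference in conditional moment inequality models. \emph{Journal of Econometrics} 186, 51--65.

\bibitem[Bajari et~al.(2007)]{BBL} Bajari, P., C. L. Benkard and J. Levin (2007). Estimating dynamic models of imperfect competition. \emph{Econometrica} 75, 1331--1370.

\bibitem[Chen et~al.(2011)]{CGS} Chen, L. H. Y., L. Goldstein and Q.-M. Shao (2011). \emph{Normal Approximation by Stein's Method}. Springer.

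\bibitem[Chernozhukov et~al.(2019)]{CCK} Chernozhukov, V., D. Chetverikov and K. Kato (2019). Inference on causal and structural parameters using many moment inequalities. \emph{Review of Economic Studies} 86, 1867--1900.

\bibitem[Chernozhukov et~al.(2007)]{CHT} Chernozhukov, V., H. Hong and E. Tamer (2007). Estimation and confidence regions for parameter sets in econometric models. \emph{Econometrica} 75, 1243--1284.

\bibitem[D\"umbgen(1993)]{Dumbgen} D\"umbgen, L. (1993). On nondifferentiable functions and the bootstrap. \emph{Probability Theory and Related Fields} 95, 125--140.

\bibitem[Fang and Santos(2019)]{FS} Fang, Z. and A. Santos (2019). Inference on directionally differentiable functions. \emph{Review of Economic Studies} 86, 377--412.

\bibitem[Fowlie et~al.(2016)]{FRR} Fowlie, M., M. Reguant and S. P. Ryan (2016). Market-based emissions regulation and industry dynamics. \emph{Journal of Political Economy} 124, 249--302.

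\bibitem[Hotz and Miller(1993)]{HM} Hotz, V. J. and R. A. Miller (1993). Conditional choice probabilities and the estimation of dynamic models. \emph{Review of Economic Studies} 60, 497--529.

\bibitem[Hotz et~al.(1994)]{HMSS} Hotz, V. J., R. A. Miller, S. Sanders and J. Smith (1994). A simulation estimator for dynamic models of discrete choice. \emph{Review of Economic Studies} 61, 265--289.

\bibitem[Kaido et~al.(2018)]{KLR} Kaido, H., J. Li and M. Rysman (2018). Moment inequalities in the context of simulated and predicted variables. arXiv:1804.03674.

\bibitem[Kakade and Langford(2002)]{KL} Kakade, S. and J. Langford (2002). Approximately optimal approximate reinforcement learning. In \emph{Proceedings of the 19th International Conference on Machine Learning}, 267--274.

\bibitem[Knight(2001)]{Knight} Knight, K. (2001). Limiting distributions of linear programming estimators. \emph{Extremes} 4, 87--103.

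\bibitem[Lee(1995)]{Lee} Lee, L.-F. (1995). Asymptotic bias in simulated maximum likelihood estimation of discrete choice models. \emph{Econometric Theory} 11, 437--483.

\bibitem[Pesendorfer and Schmidt-Dengler(2008)]{PSD} Pesendorfer, M. and P. Schmidt-Dengler (2008). Asymptotic least squares estimators for dynamic games. \emph{Review of Economic Studies} 75, 901--928.

\bibitem[Pollard(1991)]{Pollard} Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7, 186--199.

\bibitem[Ryan(2012)]{Ryan} Ryan, S. P. (2012). The costs of environmental regulation in a concentrated industry. \emph{Econometrica} 80, 1019--1061.

\bibitem[Semenova(2018)]{Semenova} Semenova, V. (2018). Machine learning for dynamic discrete choice. arXiv:1808.02569.

\bibitem[Srisuma(2013)]{Srisuma} Srisuma, S. (2013). Minimum distance estimators for dynamic games. \emph{Quantitative Economics} 4, 549--583.

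\end{thebibliography}

\end{document}
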